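\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\opt}{opt}

\begin{document}
\title{Near-Linear Time Algorithms for Geometric Dilation and Feed-link Placement in Plane Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a connected network of non-crossing line segments in the plane, the detour of two of its points is their distance through the network divided by their Euclidean distance. The geometric dilation of the network is the largest detour over all pairs of points, including the points inside the edges.

We compute the geometric dilation of an arbitrary plane network with $n$ vertices exactly, by a randomized algorithm in $O(n\log^3 n)$ expected time and by a deterministic one in $O(n\log^6 n)$ time. The best previous bound was $O(n^{3/2}\log^3 n)$, and near-linear time was known only for networks of bounded treewidth. The same approach finds an optimal feed-link for a new point inside a face of an arbitrary plane network in $O(n\log^2 n)$ expected time.
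\end{abstract}

\section{Introduction}

A common way to judge a road network is to ask how far it forces its users to deviate from a straight line. The \emph{detour} of two points of the network is the length of the shortest route between them divided by their Euclidean distance. The largest detour, taken over all points of all edges, is called the \emph{geometric dilation}, or the \emph{maximum detour}, of the network~\cite{EGK}. Two algorithmic tasks come with this notion: to evaluate a given network, and to extend it as well as possible.

The simplest extension is a \emph{feed-link}, a segment that attaches a new point $p$ to the boundary of the face containing it. Aronov et al.~\cite{Aronov} proposed to choose the feed-link that minimizes the largest detour from $p$ to this boundary. When the network is a single polygon, they find it in slightly more than $O(n\log n)$ time, and Savi\'c and Stojakovi\'c~\cite{SS} reduced the time to $O(n)$. Their method uses a special property of cycles: the shortest route from a point switches direction exactly at its antipode, half of the perimeter away. They ask whether something similar can be done when vertices may have degree greater than two.

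The evaluation task meets the same barrier. Ebbers-Baumann et al.~\cite{EKLL} gave an approximation algorithm for polygonal chains. Agarwal et al.~\cite{AKK} computed the exact dilation in $O(n\log n)$ expected time for chains, and in $O(n\log^2 n)$ expected time for trees and cycles. For general plane networks, Wulff-Nilsen~\cite{WN} obtained the first subquadratic algorithm in 2008. Its expected running time is $O(n^{3/2}\log^3 n)$, and it drops to $O(n\log^3 n)$ when the treewidth is bounded. To our knowledge, the exponent $3/2$ has not been improved since.

Here we show that both tasks take near-linear time in \emph{every} plane network. We compute the geometric dilation in $O(n\log^3 n)$ expected time, correctly with high probability, or deterministically in $O(n\log^6 n)$ time (Theorem~\ref{thm:main}). We also find an optimal feed-link in $O(n\log^2 n)$ expected time, with routes allowed to use the whole network (Theorem~\ref{thm:feed}). This answers the question from~\cite{SS} for plane networks.

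Both results rest on a substitute for antipodes. The largest detour occurs between two points of one face, but the route between them may wander through the entire network. Nevertheless, the boundaries of all faces together can be cut into only $O(n)$ pieces, matched in pairs, so that routes from a piece switch direction only at its partner. We then have to maximize the network distance minus a multiple of the geodesic distance inside the face. Both distances satisfy the same quadrangle inequality, so their difference has no useful monotonicity in general. However, for the network distance the inequality is an equality away from partner pieces, and this is enough for a divide-and-conquer search.

Several ingredients are known. That the cycles dual to a Gomory--Hu tree admit no shortcuts is due to Hartvigsen and Mardon~\cite{HM}, and the compressed regions between these cycles appear in~\cite{BSW}. Our count of the pieces uses Klein's observation on shortest path trees whose root moves around a face~\cite{Klein}. The pairing can be seen as a succinct form of the classical description of the distances on a face by cuts~\cite{OS}. In the language of~\cite{GGK}, it lists the core of a Monge matrix. The search extends the standard one for monotone matrices~\cite{SMAWK}, which was applied to geodesic distances in~\cite{HS}.

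Section~\ref{sec:notation} fixes the notation and states the results that we use. In Section~\ref{sec:view} we separate the faces from each other and construct the pairing. Section~\ref{sec:algorithm} contains the algorithm for the geometric dilation, and Section~\ref{sec:feed} the one for feed-links.

\section{Notation and problem statement}
\label{sec:notation}

A \emph{plane network} $G$ is a connected graph with $n\ge2$ vertices whose edges are line segments meeting only at common endpoints. We also write $G$ for the union of its edges. For $x,y\in G$, let $\dist(x,y)$ be the length of a shortest path from $x$ to $y$ in $G$, and let $|xy|$ be their Euclidean distance. The first problem is to compute
\[ \delta(G)=\sup_{x,y\in G,\ x\ne y}\frac{\dist(x,y)}{|xy|}. \]
In the second problem we are also given a point $p$ inside a face $F$, and we want a point $q\in\partial F$ that minimizes
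\[ \max_{r\in\partial F}\frac{|pq|+\dist(q,r)}{|pr|}. \]
As in~\cite{SS}, the feed-link $pq$ is connected to the network only at $q$.

We work in the real RAM model and assume, as in~\cite{SS}, that polynomial equations of fixed degree can be solved in constant time. Hence a problem described by a constant number of polynomials of fixed degree in a constant number of variables takes constant time. We say that such a problem has \emph{constant size}.

\subsection{Faces}

Fix a face $F$. Let $\gamma:[0,L]\to G$ be its boundary walk, parametrized by arc length and starting at a vertex. We call the parameters \emph{positions}, and read them modulo $L$ when we speak of cyclic order. Each traversal of an edge is a \emph{side} of $F$, and $|F|$ is the number of sides. A bridge contributes two sides to one face, and any other edge contributes one side to each of two faces. We put
\[ D(s,t)=\dist(\gamma(s),\gamma(t)). \]

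Let $s_1,s_2,t_1,t_2$ be positions in this cyclic order. A path in $G$ from $\gamma(s_1)$ to $\gamma(t_1)$ must meet every path from $\gamma(s_2)$ to $\gamma(t_2)$, because neither enters $F$. We call this the \emph{crossing property}. It holds in every connected plane graph. Exchanging the tails of two shortest paths at a common point gives
\begin{equation}
\label{eq:D}
D(s_1,t_1)+D(s_2,t_2)\ \ge\ D(s_1,t_2)+D(s_2,t_1).
\end{equation}

If $F$ is bounded, let $\bar F$ be the polygon bounded by the walk. If $F$ is unbounded, we first enclose $G$ in a large rectangle and cut the face along a horizontal slit going left from a leftmost vertex of $G$. The walk then starts and ends at the two sides of the slit. No segment between two points of $G$ crosses the slit. In both cases $\bar F$ is a weakly simple polygon, and we keep apart the different occurrences of a point on its boundary.

Let $g$ be the geodesic distance in $\bar F$, and write $g(s,t)$ for the distance between the points at positions $s$ and $t$. Then $g(s,t)\ge|\gamma(s)\gamma(t)|$, with equality if the two positions are joined by a segment through $F$. Paths in a disc with alternating endpoints meet, so for $s_1\le s_2\le t_1\le t_2$ we also have
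\begin{equation}
\label{eq:g}
g(s_1,t_1)+g(s_2,t_2)\ \ge\ g(s_1,t_2)+g(s_2,t_1).
\end{equation}

\subsection{Known tools}

A \emph{Gomory--Hu tree} of a weighted graph is a tree on the same vertex set such that, for each tree edge $uv$, the two components left by removing $uv$ form a minimum $uv$-cut of the graph. We use the following three results.

\begin{itemize}
\item[(A)] A Gomory--Hu tree of a planar graph of size $n$ can be computed in $O(n\log^3 n)$ time, correctly with high probability~\cite{BENW}. Randomness is used there to break ties. It can also be computed deterministically in $O(n\log^6 n)$ time~\cite{BSW}.

\item[(B)] A plane graph of size $m$ with nonnegative edge lengths and one distinguished face can be preprocessed in $O(m\log m)$ time, so that the distance from a vertex of that face to any vertex is found in $O(\log m)$ time~\cite{Klein}.

\item[(C)] A polygon with $m$ vertices can be preprocessed in $O(m\log m)$ time, so that the length and the first edge of the shortest path between two points are found in $O(\log m)$ time~\cite{GH,H}. Moreover, a binary search along this path can be carried out with $O(\log m)$ probes at its vertices and $O(\log m)$ additional time~\cite[Lemma~2]{Wang}.
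\end{itemize}

The structure in (C) works on a triangulation whose dual graph is a tree, so it applies to $\bar F$ even when the boundary touches itself. With (B), a value $D(s,t)$ for positions on known sides takes at most four queries.

\section{Another view of the faces}
\label{sec:view}

\subsection{Separating the faces}

Applying (B) to $G$ once for every face would take quadratic time. We first give each face its own small graph. Let $T$ be a Gomory--Hu tree of the dual graph of $G$, in which each dual edge has the length of the primal edge as its weight. The nodes of $T$ are the faces of $G$.

\begin{theorem}
\label{thm:separate}
Given $T$, we can construct in $O(n\log n)$ time a connected plane graph $H_F$ with positive edge lengths for every face $F$ of $G$, such that
\begin{itemize}
\item $F$ is a face of $H_F$, with the same boundary walk as in $G$,
\item the distances between the points of this walk are the same in $H_F$ and in $G$,
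\item the graphs $H_F$ have $O(n)$ edges in total.
\end{itemize}
\end{theorem}

\begin{proof}
We view $G$ on the sphere, and allow loops and parallel edges in $H_F$. Consider an edge $FF'$ of $T$. It defines a minimum cut in a connected graph with positive weights, so both sides of the cut are connected. By duality, the cut corresponds to a simple cycle $Z$ of $G$, which is a shortest cycle separating $F$ from $F'$.

Let $U$ be one of the two open discs bounded by $Z$, and let $Q$ be a simple path of $G$ through $U$ joining two distinct vertices of $Z$. It splits $U$ into two discs, one of which contains $F$ or $F'$. The boundary of that disc consists of $Q$ and an arc $Z_1$ of $Z$, and it separates $F$ from $F'$. Hence $|Q|+|Z_1|\ge|Z|$, so the other arc of $Z$ is no longer than $Q$. Thus a shortest path between points outside $U$ never needs to enter $U$.

Now let $S$ be a subtree of $T$. Each edge of $T$ leaving $S$ determines the open disc that contains the faces beyond this edge. We call these discs the \emph{holes} of $S$. They are disjoint from each other and from the faces in $S$. Being open, they also avoid the boundaries of these regions. Let $G_S$ be what is left of $G$ when the holes are removed. By the previous paragraph, $G_S$ is connected and has the same distances as $G$. Its faces are the faces in $S$ and the holes.

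A vertex of $G_S$ that is incident to no face in $S$ lies on the boundary of a hole, so its degree is at least two. Let $H_S$ be obtained by suppressing all such vertices of degree exactly two, adding up the edge lengths. Put
\[ w(S)=\sum_{F\in S}\bigl(|F|+\deg_T F\bigr). \]
The graph $H_S$ has at most $w(S)$ faces, and at most $w(S)$ vertices of degree below three. By Euler's formula it has at most $6w(S)$ edges. Since $w(T)=O(n)$, the graphs $H_F:=H_{\{F\}}$ have all three properties.

We construct them recursively, starting from $H_T=G$. Given $H_S$ with $|S|>1$, let $F$ be a centroid of the tree $S$. Every face of $H_S$ other than $F$, holes included, consists of faces from one component of $T-F$, and we label it with this component. To get $H_F$, delete the edges that have the same label on both sides. To get $H_{S'}$ for a component $S'$ of $S-F$, keep the edges that have the label of $S'$ on at least one side. In both cases, drop the isolated vertices and suppress vertices as above.

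Every edge of $H_S$ goes to at most three of these graphs, so they are built together, with their embeddings, in $O(w(S))$ time. The subtrees on one level of the recursion are disjoint, and there are $O(\log n)$ levels.
\end{proof}

\subsection{Pieces and partners}

We now fix a face $F$. Let $H$ be either $H_F$ or $G$, and let $m$ be its number of edges. For two arcs of positions $I=[s_1,s_2]$ and $J=[t_1,t_2]$ with disjoint interiors, put
\[ \kappa(I,J)=\tfrac12\bigl(D(s_1,t_1)+D(s_2,t_2)-D(s_1,t_2)-D(s_2,t_1)\bigr). \]
This quantity is symmetric, it is nonnegative by~(\ref{eq:D}), and it is additive when $I$ or $J$ is cut in two. Two distinct sides $e,e'$ are \emph{linked} if $\kappa(e,e')>0$.

\begin{lemma}
\label{lem:count}
There are at most $2m$ ordered pairs of linked sides.
\end{lemma}

\begin{proof}
Perturb the edge lengths of $H$ slightly, so that shortest paths become unique and linked sides stay linked. Let $v_0,v_1,\ldots$ be the vertices along the walk, indexed cyclically, and let $e_i$ be the side from $v_i$ to $v_{i+1}$. Let $T_i$ be the shortest path tree of $H$ rooted at $v_i$, regarded as a set of edges directed away from the root. With distances measured in the perturbed graph, put
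\[ \varphi_i(v)=\dist(v_{i+1},v)-\dist(v_i,v). \]
For $j\ne i$ we have $\varphi_i(v_{j+1})-\varphi_i(v_j)=2\kappa(e_i,e_j)\ge0$. So the number of sides linked to $e_i$ is smaller than the number of distinct values of $\varphi_i$. A directed edge that belongs to both $T_i$ and $T_{i+1}$ has the same value of $\varphi_i$ at its two ends. Hence $\varphi_i$ takes at most $1+|T_{i+1}\setminus T_i|$ values, and $e_i$ is linked to at most $|T_{i+1}\setminus T_i|$ sides.

Suppose that a directed edge from $u$ to $v$ lies in some $T_i$. The indices $i$ for which it does are those for which $v_i$ lies in the subtree of $u$ in the shortest path tree rooted at $v$. They form a cyclic interval. Otherwise a path inside this subtree and a tree path outside it would violate the crossing property. Therefore each of the $2m$ directed edges lies in $T_{i+1}\setminus T_i$ for at most one $i$.
\end{proof}

The next theorem provides our substitute for antipodes. When $G$ is a polygon, the partner of a piece is its translate by half of the perimeter.

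\begin{theorem}
\label{thm:pairing}
In $O(m\log^2 m)$ time we can cut the sides of $F$ into at most $2m$ \emph{pieces}, and match each piece $I$ with another piece $I^*$, its \emph{partner}, so that $I^{**}=I$ and the following holds. The function $s\mapsto D(s,t)$ is affine on $I$,
\begin{itemize}
\item with slope $-1$, if $t$ lies on the arc from the end of $I$ to the start of $I^*$,
\item with slope $+1$, if $t$ lies on the arc from the end of $I^*$ to the start of $I$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $e=[a,b]$ be a side. Its edge is a straight segment, so
\[ \sum_{e'\ne e}\kappa(e,e')=\kappa([a,b],[b,a+L])=D(a,b)=b-a. \]

Suppose first that the edge is a bridge. We take $e$ as one piece, and the other side $e^*$ of the bridge as its partner. The two arcs between $e$ and $e^*$ run through the two components left by removing the bridge, which gives the stated slopes. Also $\kappa(e,e^*)=b-a$, so $e$ is linked to $e^*$ and to no other side.

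Otherwise the edge occurs only once on the walk. For $s\in e$ and $t\in[b,a+L]$ we then have
\begin{equation}
\label{eq:tent}
D(s,t)=\min\{D(a,t)+s-a,\ D(b,t)+b-s\}=c(t)-|s-\pi_e(t)|,
\end{equation}
where $c(t)$ does not depend on $s$, and
\[ \pi_e(t)=\tfrac12\bigl(a+b+D(b,t)-D(a,t)\bigr). \]
We have $\pi_e(t_2)-\pi_e(t_1)=\kappa(e,[t_1,t_2])$. Thus $\pi_e$ is continuous and nondecreasing, and it runs from $\pi_e(b)=a$ to $\pi_e(a+L)=b$. Substituting~(\ref{eq:tent}) into the definition of $\kappa$ shows that, for arcs $K\subseteq e$ and $J\subseteq[b,a+L]$,
\begin{equation}
\label{eq:overlap}
\kappa(K,J)=\text{length of }K\cap\pi_e(J).
\end{equation}

The pieces of $e$ are the intervals $\pi_e(e')$, one for each side $e'$ linked to $e$. They cover $e$ and have disjoint interiors. The side $e'$ does not belong to a bridge either, and we declare $I^*=\pi_{e'}(e)$ to be the partner of $I=\pi_e(e')$.

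Apply~(\ref{eq:overlap}) with $e'$ in place of $e$. For every arc $K\subseteq e'$ it says that $\kappa(e,K)$ is the length of $K\cap I^*$. So $\pi_e$ is constant on the part of $e'$ before $I^*$, and on the part after $I^*$. It follows that $\pi_e(t)\le\min I$ for all $t$ from $b$ to the start of $I^*$, and $\pi_e(t)\ge\max I$ for all $t$ from the end of $I^*$ to $a+L$. For these $t$ the slopes follow from~(\ref{eq:tent}). For $t\in e$ they follow from $D(s,t)=|s-t|$.

Pieces correspond to ordered pairs of linked sides, so Lemma~\ref{lem:count} bounds their number. To find them, we apply (B) to $H$. Since $\pi_e$ is monotone, each successive side linked to $e$ is found by a binary search over the vertices of the walk, in $O(\log^2 m)$ time.
\end{proof}

Let $0=t_0<t_1<\dots<t_N=L$ be the endpoints of the pieces, and let $I_i=[t_{i-1},t_i]$. We call the $t_j$ \emph{breakpoints}, and treat them as vertices of $\bar F$. Every occurrence of a vertex of $G$ on the walk is a breakpoint.

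\begin{lemma}
\label{lem:affine}
\begin{enumerate}
\item[(i)] If $J$ is a piece other than $I$ and $I^*$, then $D$ is affine on $I\times J$.
\item[(ii)] Let $R$ be an arc made of pieces. If an arc $[t,t']$ between two breakpoints contains no piece of $R$ and no partner of such a piece, then $D(s,t)-D(s,t')$ is the same for all $s\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the piece $J$ lies in one of the two arcs of Theorem~\ref{thm:pairing}, so the slope of $D$ in $s$ is constant on $I\times J$. By symmetry, so is the slope in $t$. In (ii), for every piece $I$ of $R$ the positions $t$ and $t'$ lie in the same one of these two arcs. Hence $D(\cdot,t)$ and $D(\cdot,t')$ have equal slopes everywhere on $R$.
\end{proof}

\section{Candidate splitting algorithm}
\label{sec:algorithm}

In this section we assume that every face $F$ has been cut into pieces using $H=H_F$, and preprocessed with (B) and (C). Given $T$, this takes $O(n\log^2 n)$ time and produces $O(n)$ pieces in total. Afterwards $D$ and $g$ can be evaluated at breakpoints in $O(\log n)$ time.

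\subsection{Where the maximum occurs}

For a piece $I$ and a breakpoint $t$ of the same face, put
\[ \rho(I,t)=\sup_{s\in I}\frac{D(s,t)}{g(s,t)},\qquad
   \rho^*(I)=\sup_{s\in I,\ s'\in I^*}\frac{D(s,s')}{|\gamma(s)\gamma(s')|}, \]
leaving out the arguments with denominator zero. After four distance queries, computing $\rho^*(I)$ is a problem of constant size. The following lemma adapts an argument given for chains in~\cite{EKLL}.

\begin{lemma}
\label{lem:where}
The dilation $\delta(G)$ is the largest of the number $1$ and all values $\rho^*(I)$ and $\rho(I,t)$, over all faces.
\end{lemma}

\begin{proof}
None of these numbers exceeds $\delta(G)$, as $g$ is at least the Euclidean distance. Conversely, let $1\le\lambda<\delta(G)$. Call a segment $xy$ with $x,y\in G$ \emph{bad} if $\dist(x,y)>\lambda|xy|$. We show that one of the values exceeds $\lambda$.

A segment between two points of $G$ decomposes into parts contained in $G$ and \emph{gaps}, whose interiors lie in faces. The former are not bad. By the triangle inequality, every bad segment therefore has a bad gap.

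So let $xy$ be a bad segment whose interior lies in a face $F$, joining positions $s\in I$ and $t\in J$. Then $g(s,t)=|xy|$. If $s$ or $t$ is a breakpoint, or if $J=I^*$, we are done. Otherwise $xy$ is transversal to both pieces, $J\ne I$, and $D$ is affine on $I\times J$ by Lemma~\ref{lem:affine}(i).

Move $xy$ parallel to itself, keeping its endpoints on the two pieces. As long as $x\neq y$, the quantities $s$, $t$ and $|xy|$ are affine functions of the displacement, and so is $D(s,t)-\lambda|xy|$. Choose a direction in which the last one does not decrease. Then the segment stays bad, and in particular $x\ne y$. Stop at the first moment when $s$ or $t$ is a breakpoint, or the interior of $xy$ meets $G$.

If the interior does not meet $G$ at that moment, we are done. If it does, it still cannot cross the interior of an edge transversally, since it would then have crossed it slightly earlier. Hence every gap of $xy$ has a vertex of $G$ as an endpoint. One of these gaps is bad, and vertices are breakpoints, so we are done again.
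\end{proof}

\begin{lemma}
\label{lem:funnel}
A value $\rho(I,t)$ can be computed in $O(\log^2 n)$ time.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the endpoints of $I$ in $\bar F$, and let $y$ be the point at position $t$. By Theorem~\ref{thm:pairing}, $D(\cdot,t)$ is affine on $I$. Consider the shortest paths from $y$ to $\alpha$ and to $\beta$. If $|g(y,\alpha)-g(y,\beta)|=|\alpha\beta|$, then $g(\cdot,t)$ is affine on $I$ too, and the problem has constant size.

Otherwise the paths coincide up to a vertex $z$, and then form a funnel. A vertex $v$ of the first path lies on the second if and only if $g(y,v)+g(v,\beta)=g(y,\beta)$, so we find $z$ by binary search. The structure of a funnel is well known~\cite{GHLST}. Extend each edge after $z$ forward until it hits $I$. The hitting points appear on $I$ in the order in which the edges appear on the chain from $\alpha$ through $z$ to $\beta$. They cut $I$ into intervals, one for each inner vertex $v$ of this chain, on which $g(s,t)=g(y,v)+|v\gamma(s)|$.

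The function $g(\cdot,t)$ is convex on $I$~\cite{PSR}. If $r$ is the value of the ratio at $s_0$, then $D(\cdot,t)-r\,g(\cdot,t)$ is concave and vanishes at $s_0$. Its one-sided derivatives at $s_0$ therefore identify a side of $s_0$ on which the ratio attains its maximum. When $s_0$ is the hitting point of the edge entering a given vertex, this test takes $O(\log n)$ time by (C). Binary search on the two paths now finds an interval containing a maximizer, and on this interval the problem has constant size.
\end{proof}

\subsection{Candidates}

There may be quadratically many pairs $(I_i,t_j)$ in a face. It is enough to treat those with $j\ge i$, since the others take this form when the walk is reversed.

A \emph{block} $B$ is given by a range $a_0<i\le b_0$ of indices of pieces and a range $C$ of indices of breakpoints. It consists of the pairs $(I_i,t_j)$ with $a_0<i\le b_0$, $j\in C$ and $j\ge i$. Its \emph{size} is $M=b_0-a_0+|C|$. Its \emph{value} is the largest of $1$ and the numbers $\rho(I_i,t_j)$ over its pairs.

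Fix $\lambda\ge1$ and put
\[ f(s,t)=D(s,t)-\lambda\,g(s,t). \]
Then $\rho(I,t)>\lambda$ if and only if $f(s,t)>0$ for some $s\in I$. Algorithm~\ref{alg:split} halves the range of pieces recursively, and keeps for each range a sorted list $K$ of the breakpoints that may still maximize $f$. It is started with $\Call{Split}{a_0,b_0,\{j\in C: j\ge b_0\}}$.

\begin{algorithm}[h]
\caption{Candidate Splitting}
\label{alg:split}
\begin{algorithmic}
\Procedure{Split}{$a,b,K$}
  \If{$b=a+1$}
    \State Report the pairs $(I_b,t_j)$ for $j\in K$, and return.
  \EndIf
  \State $c\leftarrow\lfloor(a+b)/2\rfloor$
  \State Divide $K$ into \emph{groups}, cutting between consecutive members $j<j'$
  \State \qquad whenever $[t_j,t_{j'}]$ contains one of $I_{a+1}^*,\ldots,I_b^*$.
  \State $K'\leftarrow\{j\in C: c\le j<b\}$, \ $K''\leftarrow\emptyset$
  \For{each group}
    \State Let the \emph{winner} $w$ be a member $j$ that maximizes $f(t_c,t_j)$.
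    \State Append the members $j\ge w$ to $K'$, and the members $j\le w$ to $K''$.
  \EndFor
  \State \Call{Split}{$a,c,K'$}
  \State \Call{Split}{$c,b,K''$}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:split}
For a block $B$ of size $M$, Algorithm~\ref{alg:split} reports $O(M\log M)$ pairs of $B$, and this holds for any choice of one winner in each group. The value of $B$ exceeds $\lambda$ if and only if some reported pair has $\rho(I_i,t_j)>\lambda$. Hence this can be decided in $O(M\log^3 n)$ time.
\end{theorem}

\begin{proof}
We claim that every call satisfies $K\subseteq\{j\in C:j\ge b\}$ and
\begin{equation}
\label{eq:invariant}
\max_{j\in K}f(s,t_j)=\max_{j\in C,\ j\ge b}f(s,t_j)\qquad\text{for all } s\in[t_a,t_b].
\end{equation}
This is true for the first call, and the inclusion is clearly preserved. Suppose that the claim holds for a call with $b>a+1$, and let $j$ belong to a group with winner $w$. The arc between $t_j$ and $t_w$ contains none of $I_{a+1},\ldots,I_b$ and none of their partners. By Lemma~\ref{lem:affine}(ii), for all $s\in[t_a,t_b]$,
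\[ D(s,t_j)-D(s,t_w)=D(t_c,t_j)-D(t_c,t_w). \]
If $s\le t_c$ and $j<w$, apply~(\ref{eq:g}) to $s\le t_c\le t_j\le t_w$. If $s\ge t_c$ and $j>w$, apply it to $t_c\le s\le t_w\le t_j$. In both cases we get
\[ g(s,t_j)-g(s,t_w)\ \ge\ g(t_c,t_j)-g(t_c,t_w). \]
Subtracting $\lambda$ times this inequality from the previous equation gives
\[ f(s,t_j)-f(s,t_w)\ \le\ f(t_c,t_j)-f(t_c,t_w)\ \le\ 0. \]
Thus each index withheld from a recursive call is dominated, on the whole range of that call, by a winner that is passed on. The first recursive call also receives all indices of $C$ from $c$ to $b-1$. So~(\ref{eq:invariant}) holds in both calls.

Suppose that a pair $(I_i,t_j)$ of $B$ has $\rho(I_i,t_j)>\lambda$, so that $f(s,t_j)>0$ for some $s\in I_i$. By~(\ref{eq:invariant}) for the call with $a=i-1$ and $b=i$, some reported pair $(I_i,t_{j'})$ has $f(s,t_{j'})>0$, and so $\rho(I_i,t_{j'})>\lambda$. The converse holds because all reported pairs belong to $B$.

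It remains to count. Each piece has one partner, so a call has at most $b-a+1$ groups. Only the winners go to both lists, hence
\[ |K'|+|K''|\ \le\ |K|+(b-a+1)+(b-c)\ \le\ |K|+2(b-a). \]
The total length of the lists therefore grows by at most $2M$ from one level of the recursion to the next. There are $O(\log M)$ levels, so on each of them the total length is $O(M\log M)$. This bounds the number of reported pairs, and shows that $f$ is evaluated $O(M\log^2 M)$ times, in $O(\log n)$ time each. The groups are found by sorting the $b-a$ partners and merging them with $K$, within the same total time. Finally, by Lemma~\ref{lem:funnel}, all reported pairs are evaluated in $O(M\log M\log^2 n)$ time.
\end{proof}

\subsection{Finding the maximum}

We pass from the decision to the exact value in two standard ways, by the randomized technique of Chan~\cite{Chan} and by the parametric search of Megiddo~\cite{Megiddo}.

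\begin{theorem}
\label{thm:main}
The geometric dilation of a plane network with $n$ vertices can be computed in $O(n\log^3 n)$ expected time, correctly with high probability. It can also be computed deterministically in $O(n\log^6 n)$ time.
\end{theorem}

\begin{proof}
We obtain $T$ from (A), which is the only step that can err, and carry out the preprocessing. All values $\rho^*(I)$ are then found in $O(n\log n)$ time. By Lemma~\ref{lem:where}, it remains to find the largest value among two blocks per face, one for each direction of the walk. Their total size is $O(n)$.

\emph{Randomized algorithm.} A block of size $M\le100$ is evaluated directly, by Lemma~\ref{lem:funnel}. For a larger block, cut both index ranges into four nearly equal parts. This gives at most $16$ blocks, each of size at most $M/4+2\le0.27M$. Set $\lambda=1$ and go through these blocks in random order. For each of them, test by Theorem~\ref{thm:split} whether its value exceeds $\lambda$. If it does, compute its value recursively and make this the new $\lambda$. The final $\lambda$ is the value of the original block.

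The $i$-th block causes a recursive call only if its value is strictly larger than all earlier ones, which has probability at most $1/i$. The expected number of recursive calls is thus at most $\sum_{i=1}^{16}1/i<3.4$. The largest expected time $\tau(M)$ for a block of size at most $M$ satisfies
\[ \tau(M)\le3.4\,\tau(0.27M)+O(M\log^3 n). \]
As $3.4\cdot0.27<1$, we get $\tau(M)=O(M\log^3 n)$. Summing over the faces gives the first bound.

\emph{Deterministic algorithm.} Write $\delta=\delta(G)$. By Lemma~\ref{lem:where} and Theorem~\ref{thm:split}, we can test whether $\delta>\lambda$ in $O(n\log^3 n)$ time. If the test fails for $\lambda=1$, then $\delta=1$. Otherwise we run Algorithm~\ref{alg:split} on all blocks at once, level by level, without fixing $\lambda$. We maintain numbers with $\lambda^-<\delta\le\lambda^+$, initially $1$ and $\infty$, such that all winners chosen so far are valid for every $\lambda\in(\lambda^-,\lambda^+)$.

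On the next level the groups are known, and each $f(t_c,t_j)$ is an affine function of $\lambda$. We compute the upper envelope of these functions in every group. The envelopes have $O(n\log n)$ vertices in total. A binary search over their $\lambda$-coordinates, using $O(\log n)$ tests, shrinks $(\lambda^-,\lambda^+)$ until it contains none of them. Each group then has a winner that is valid on the whole interval.

After the last level, the reported pairs are a correct output of Algorithm~\ref{alg:split} for every $\lambda\in(\lambda^-,\delta)$. So the largest of their values and the values $\rho^*(I)$ exceeds every such $\lambda$. It is at most $\delta$, hence equal to $\delta$. We made $O(\log^2 n)$ tests, which take $O(n\log^5 n)$ time. The total is dominated by the deterministic construction of $T$.
\end{proof}

\section{Placing the feed-link}
\label{sec:feed}

Let $p$ be a point inside a face $F$. Only one face matters now, so we apply Theorem~\ref{thm:pairing} with $H=G$ and do not need the tree $T$. This gives $N=O(n)$ pieces in $O(n\log^2 n)$ time. As in~\cite{SS}, we work with the function $h(s)=|p\gamma(s)|$, which is positive and $1$-Lipschitz. We want to minimize
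\[ \Delta(s)=\max_J\Delta_J(s),\qquad\text{where}\qquad \Delta_J(s)=\max_{t\in J}\frac{h(s)+D(s,t)}{h(t)} \]
and $J$ ranges over the pieces. Put $\opt(I)=\min_{s\in I}\Delta(s)$.

Given a piece $I=[a,b]$, we say that a piece $J\ne I,I^*$ is \emph{ahead} of $I$ if it lies on the arc from $I$ to $I^*$, and \emph{behind} $I$ otherwise. These two arcs take over the role of the two halves of the polygon in~\cite{SS}. By Theorem~\ref{thm:pairing}, for $s\in I$ and $t\in J$,
\begin{equation}
\label{eq:ahead}
D(s,t)=
\begin{cases}
D(a,t)-(s-a), & \text{if $J$ is ahead of $I$,}\\
D(a,t)+(s-a), & \text{if $J$ is behind $I$.}
\end{cases}
\end{equation}

\begin{lemma}
\label{lem:one}
For one piece $I$, the value $\opt(I)$ and a position attaining it can be found in $O(n\log n)$ expected time.
\end{lemma}

\begin{proof}
On $I$, each function $\Delta_J$ is continuous and has a description of constant size, which we obtain in $O(\log n)$ time. Since $h$ is $1$-Lipschitz, (\ref{eq:ahead}) shows that $\Delta_J$ is nonincreasing if $J$ is ahead of $I$, and nondecreasing if $J$ is behind $I$. Cut $I$ into a constant number of intervals on which $\Delta_I$ and $\Delta_{I^*}$ are monotone as well. On each of them we have to minimize the maximum of $N$ monotone functions of one variable. This is a quasiconvex program in dimension one, and such programs are solved in $O(N)$ expected time~\cite{ABE}.
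\end{proof}

\begin{lemma}
\label{lem:sweep}
Given $\lambda$, all pieces with $\opt(I)<\lambda$ can be found in $O(n\log n)$ time.
\end{lemma}

\begin{proof}
We visit the pieces in order. When the current piece is $I=[a,b]$, we store for every piece $J$ the number
\[ W(J)=\max_{t\in J}\bigl(D(a,t)-\lambda h(t)\bigr). \]
One such number can be computed from scratch in $O(\log n)$ time. We keep the numbers in a balanced tree that supports, in $O(\log n)$ time, changing one entry, adding a constant to a range of entries, and finding the maximum of a range.

Let $W^+$ and $W^-$ be the maxima over the pieces ahead of $I$ and behind $I$, respectively, with $-\infty$ for an empty set. Each of these two sets consists of at most two ranges. By~(\ref{eq:ahead}), we have $\opt(I)<\lambda$ if and only if some $s\in I$ satisfies
\[ h(s)-(s-a)+W^+<0,\quad h(s)+(s-a)+W^-<0,\quad \Delta_I(s)<\lambda,\quad \Delta_{I^*}(s)<\lambda. \]
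This is a problem of constant size. To move on to the next piece, we subtract $b-a$ from the entries ahead of $I$, add $b-a$ to the entries behind $I$, and recompute the entries of $I$ and $I^*$. Each piece thus takes $O(\log n)$ time.
\end{proof}

\begin{theorem}
\label{thm:feed}
In a plane network with $n$ vertices, an optimal feed-link can be found in $O(n\log^2 n)$ expected time. Among all feed-links ending on $\partial F$, it also minimizes the largest detour in the extended network over all pairs of points of $G\cup\{p\}$.
\end{theorem}

\begin{proof}
Initially all pieces are \emph{active}. In each round we pick an active piece $I$ uniformly at random, and compute $\lambda=\opt(I)$ by Lemma~\ref{lem:one}. Then we use Lemma~\ref{lem:sweep} to keep active only the pieces $J$ with $\opt(J)<\lambda$. When no active piece remains, the last position found minimizes $\Delta$. With probability at least $1/2$, a round removes at least half of the active pieces. The expected number of rounds is therefore $O(\log n)$, which gives the running time.

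For the second claim, consider the feed-link ending at $q=\gamma(s)$. It changes no distance between points of $G$. For any $r\in G$, let $r'$ be the first point of $G$ on the segment from $p$ to $r$. Then $r'\in\partial F$, and
\[ |pq|+\dist(q,r)\ \le\ \Delta(s)\,|pr'|+\delta(G)\,|r'r|\ \le\ \max\{\Delta(s),\delta(G)\}\,|pr|. \]
Hence the largest detour over $G\cup\{p\}$ equals $\max\{\Delta(s),\delta(G)\}$, and a minimizer of $\Delta$ minimizes it too.
\end{proof}

\section{Conclusion}

We showed that the geometric dilation of any plane network can be computed exactly in near-linear time. The $O(n\log^3 n)$ bound that Wulff-Nilsen~\cite{WN} obtained for bounded treewidth holds without that restriction. Feed-links can be placed in near-linear time in the same generality.

The solution had three steps. A Gomory--Hu tree gave each face its own graph, with linear total size. The distances along each face were then described by pairs of partner pieces. Finally, since each piece has only one partner, a divide-and-conquer search could discard all but $O(n\log n)$ candidate pairs. The first step uses no geometry. Together with (B), it answers exact distance queries between any two vertices of a common face of a weighted plane graph in $O(\log n)$ time, after $O(n\log^3 n)$ randomized preprocessing.

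We do not know how many of the logarithmic factors are necessary. Reaching $O(n\log n)$, the bound known for chains, would require improving or avoiding the Gomory--Hu tree, as well as a faster search. Our method does not cover the dilation taken over pairs of vertices only, since the worst such pair need not lie on a common face. It would also be interesting to allow obstacles inside the faces, as in~\cite{Aronov}, where inequality~(\ref{eq:g}) is no longer available.

\end{document}
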